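\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\QED}{\hfill$\square$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\varpi}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\newcommand{\hhat}{\widehat{\mathfrak h}}
\newcommand{\nhat}{\widehat{\mathfrak n}}
\newcommand{\bhat}{\widehat{\mathfrak b}}
\newcommand{\What}{\widehat{W}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

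\title{Real Weights and the Product Theorem\\
for Affine Demazure Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Magyar proved that the
level-one affine Demazure module attached to a sum of minuscule
coweights is, over $\g$, a tensor product of fundamental
representations. The known proofs depend on the Demazure character
formula for Kac-Moody algebras or on the geometry behind it, and so on
cohomology vanishing or quantum groups.

We give an elementary proof, in which this input is replaced by a short
induction on $\sltwo$-strings. The induction works by allowing the
extremal weight to be non-integral and shrinking it to zero.
\end{abstract}

\section{Main Results}

\subsection{Product Theorem}

Let $\ghat$ be the untwisted affine algebra of a complex simple Lie
algebra $\g$, with Borel subalgebra $\bhat=\hhat\oplus\nhat$ and Weyl
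group $\What$ (see Sec.~2.1 for notation). An integral weight of
positive level has the form $\eta=z\Lam$, with $z\in\What$ and $\Lam$
dominant. Its {\it Demazure module} $\hat V_\eta$ is the
$\bhat$-submodule of the irreducible module $\hat V(\Lam)$ generated by
the line of weight $\eta$. For a dominant coweight $\lam^\vee$ of $\g$,
we put $\hat V_{\lam^\vee}(\Lam_0):=\hat V_\eta$ with
$\eta=t_{-\lam^\vee}\Lam_0$. This space is stable under $\g$, and it
lies in the basic representation $\hat V(\Lam_0)$ when $\lam^\vee$ is
in the coroot lattice. We write $V(\lam)$ for the irreducible
$\g$-module of highest weight $\lam$.

\begin{thm}[Magyar \cite{Magyar}]
Let $\lam^\vee=\lam_1^\vee+\cdots+\lam_m^\vee$ be any sum of minuscule
fundamental coweights, repetitions allowed, and let
$\lam_1,\ldots,\lam_m$ be the corresponding fundamental weights. Then,
as $\g$-modules:
$$
\hat V_{\lam^\vee}(\Lam_0)\cong
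V(\lam_1)^*\otimes\cdots\otimes V(\lam_m)^*\,.
$$
\end{thm}

Such factorizations had been obtained for classical types from perfect
crystals (see for example \cite{KMOU}). Magyar's uniform proof uses
Littelmann paths. Fourier and Littelmann \cite{FL} gave the simplest
proof we know of, a calculation with Demazure operators which applies
to all dominant coweights. Zhu \cite{Zhu} gave a geometric proof by flat
degeneration.

Each of these proofs reaches the module $\hat V_{\lam^\vee}(\Lam_0)$ by
quoting the Demazure character formula or the cohomological results
underlying it, and most of the difficulty lies there. For Kac-Moody
algebras the formula has been proved by vanishing theorems on
Bott-Samelson varieties \cite{Kumar}, by Frobenius splitting
\cite{Mathieu}, by global crystal bases \cite{Kashiwara}, and by quantum
groups at roots of unity \cite{Littelmann3}.

Our simplification is to remove this dependence. Apart from basic facts
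about roots and $\sltwo$, we quote only two textbook results:
\begin{itemize}
\item $\ghat$ is presented by the Chevalley and Serre relations
\cite[Thm.~9.11]{Kac}.
\item An integrable highest-weight $\ghat$-module is irreducible
\cite[Cor.~10.4]{Kac}.
\end{itemize}
The character formula comes out along the way. The last step, in
Sec.~3.2, is a version of the calculation in \cite{FL}.

\subsection{String Theorems}

By a {\it weight} we mean any element of $\hhat^*_\RR$, integral or not,
and we write $q(\mu):=(\mu|\mu)$. By a {\it module} we mean a
finite-dimensional $\bhat$-module $X=\bigoplus_\mu X_\mu$ whose weights
lie in a single coset of the root lattice $Q$ of $\ghat$.

For a weight $\eta$ of positive level, start with the free
$U(\nhat)$-module on a generator $v_\eta$ of weight $\eta$, and define:
$$
M(\eta):=U(\nhat)\,v_\eta\Big/
\sum_{q(\mu)>q(\eta)}U(\nhat)\cdot\big(U(\nhat)\,v_\eta\big)_\mu\,.
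$$
That is, we kill every weight which is longer than $\eta$.

Under $\hhat$ and a Chevalley generator $e_i$, a module splits into
Jordan blocks, called {\it $i$-strings}. The {\it center} of an
$i$-string is the mean of the eigenvalues of $\al_i^\vee$ on it. A module
is {\it $i$-good} if all its $i$-strings have center $>-1$, and
{\it good} if it is $i$-good for $i=0,\ldots,r$.

\begin{thm}
$M(\eta)$ is good for every weight $\eta$ of positive level.
\end{thm}

For the proof we follow $M(x\eta)$ as $x$ grows from $0$ to $1$. It
starts out one-dimensional. If $\eta$ is generic, each jump adds a
single module $M(\mu)$, which is good by induction. The weights $\mu$
which occur are not integral, and this is why we need real weights.

For integral $\eta$ the centers are integers, so Theorem 2 says that
they are $\geq0$. This is the condition for each string to fit inside a
finite-dimensional $\sltwo$-module. It yields the character formula of
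Kumar and Mathieu, in terms of the operators
$D_i\chi:=(\chi-e^{-\al_i}s_i\chi)/(1-e^{-\al_i})$.

\begin{thm}
Let $\eta$ be integral of positive level. Then
$\hat V_\eta\cong M(\eta)$, and:
$$
\ch M(s_i\eta)=D_i\ch M(\eta)\qquad\text{if }\
\langle\eta,\al_i^\vee\rangle\geq0\,.
$$
\end{thm}

Several of our tools are classical. The approach by strings goes back to
Demazure \cite{Demazure}. The functor of Sec.~2.2 is, for integral
weights, that of Joseph \cite{Joseph}, who used it to prove the character
formula in finite type for sufficiently large weights. The description of
Demazure modules by lengths of weights is due to Polo \cite{Polo} and van
der Kallen \cite{vdK}, and limits like that of Sec.~3.1 are used in
\cite{Kumar},\cite{Mathieu}. Our filtration is close in spirit to the
integrality conditions on Lakshmibai-Seshadri paths
\cite{Littelmann1},\cite{CFL}, and to the filtrations of generalized Weyl
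modules in \cite{FM}. What we believe to be new is the use of $M(\eta)$
and of Joseph's functor for real weights, and the resulting proof of
Theorem 2.

\subsection{Example: $A_1$}

Record a weight by its values on $(\al_0^\vee,\al_1^\vee)$, and take
$\eta=\Lam_0-2\om_1=(3,-2)$. We have $q(\eta+a\al_0+b\al_1)\leq q(\eta)$
when $(a-b)^2\leq 2b-3a$. Hence $M(\eta)$ has the basis:
$$
v,\qquad e_1v,\qquad e_1^2v,\qquad e_0e_1^2v\,,
$$
with weights $(3,-2)$, $(1,0)$, $(-1,2)$, $(1,0)$. The 0-strings have
centers $3,1,0$, and both 1-strings have center $0$. Over $\g$ this is
$V(2\om_1)\oplus V(0)=V(\om_1)^{\otimes2}$.

Now perturb $\eta$ to $\eta'=(3-\ep,-2-\ep)$, which leaves the basis
unchanged. The module $M(x\eta')$ jumps twice. At $x=1/(2+\ep)$ it gains
$e_1v$, which spans a copy of $M(\mu)$ with $\mu$ near $(-\frac12,1)$. At
$x=2/(2+\ep)$ it gains $e_1^2v$ and $e_0e_1^2v$, which span a copy of
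$M(\mu)$ with $\mu=(-1-\ep',2)$ for a small $\ep'>0$.

\section{Real Weights}

\subsection{Notations}

We follow \cite[Ch.~6 and 7]{Kac}. The algebra $\ghat$ has simple roots
$\al_0,\ldots,\al_r$, generators $e_i,f_i$, and reflections $s_i$, where
the indices $1,\ldots,r$ belong to $\g$ and its Weyl group $W$. Let $Q_+$
be the set of sums of simple roots, including $0$. The normalized
invariant form is non-degenerate on $\hhat^*_\RR$. On $Q$ we have
$q\geq0$, with equality only on $\ZZ\delta$. The {\it level} of $\eta$ is
$(\eta|\delta)$.

We write $\CC_\gamma$ for the one-dimensional module of weight $\gamma$,
and $X[\gamma]:=X\otimes\CC_\gamma$. Unless otherwise marked, maps and
$\Hom$ are over $\bhat$.

The weights of $M(\eta)$ lie in $\eta+S(\eta)$, where:
$$
S(\eta):=\{\beta\in Q_+\mid q(\beta)+2(\eta|\beta)\leq0\}\,,
$$
and this set determines $M(\eta)$ up to shift. Write
$\beta=\bar\beta+k\delta$, with $\bar\beta$ in the root lattice of $\g$
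and $k\geq0$. The condition becomes
$q(\bar\beta)+2(\eta|\bar\beta)+2k(\eta|\delta)\leq0$. Thus $S(\eta)$ is
finite, and stays inside a fixed finite set when $\eta$ is moved
slightly. In particular $M(\eta)$ is finite-dimensional. If $\eta$ is
dominant, then $S(\eta)$ contains no simple root, so $M(\eta)=\CC_\eta$.
By construction:
\begin{equation}\label{univ}
\Hom(M(\eta),Y)=Y_\eta\qquad\text{if $q\leq q(\eta)$ on the weights of $Y$.}
\end{equation}

Inspecting a single string shows that $X$ is $i$-good if and only if
$e_i^k$ is injective on $X_\mu$ whenever
$\langle\mu,\al_i^\vee\rangle+k\leq0$. Hence $i$-goodness passes to
submodules and extensions. It also passes to shifts $X[\gamma]$ with
$\langle\gamma,\al_i^\vee\rangle\geq0$.

\subsection{Twisted Joseph functors}

Fix $i$, and drop it from the notations $\al_i,e_i,f_i,s_i$. Put:
$$
h(\mu):=\langle\mu,\al^\vee\rangle,\qquad
\lv:=\hhat\oplus\CC e\oplus\CC f,\qquad
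\p=\p_i:=\bhat\oplus\CC f\,.
$$
For an integer $c\geq0$, let $L_c$ be the irreducible $\lv$-module of
highest weight $c\al/2$, which has dimension $c+1$. For $c<0$, let
$L_c:=0$. On the weights of a module $X$, the function $h$ has a constant
fractional part $\phi\in[0,1)$.

Suppose first that $\phi=0$, and let
$\tilde X:=U(\p)\otimes_{U(\bhat)}X=\CC[f]\otimes X$. A string of $X$
with center $c$ has the form $V[c\al/2]$ for an irreducible $\lv$-module
$V$. It contributes to $\tilde X$ the tensor product of $V$ with the
Verma module of highest weight $c\al/2$, and the largest
finite-dimensional quotient of this product is $V\otimes L_c$. So
$\tilde X$ has a largest finite-dimensional $\lv$-quotient
$JX=\tilde X/R$.

The kernel $R$ is stable under $\p$. Indeed, $\p$ is a sum of
finite-dimensional $\ad\lv$-modules $A$, and the action map
$\tilde X\to\Hom_\CC(A,JX)$ is $\lv$-linear with finite-dimensional
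target, so it kills $R$. Thus $JX$ is a $\p$-module, and $X\to JX$ is the
universal map from $X$ to a finite-dimensional $\p$-module. Being a left
adjoint, $J$ is right exact.

For arbitrary $\phi$, we define $J=J_i$ by shifting twice in the same
direction:
$$
JX:=\big(J(X[\kappa])\big)[\kappa],\qquad \kappa:=-\phi\al/2\,.
$$
Its effect on a string with center $c+\phi$, where $c\in\ZZ$, is:
\begin{equation}\label{string}
V[(c+\phi)\al/2]\ \longmapsto\ (V\otimes L_c)[-\phi\al/2]\,.
\end{equation}
If $c\geq0$ and the string has top weight $\mu$, then the weights on the
right run from $\mu-\phi\al$ down to $s\mu$.

\begin{lem}
(i) $J$ preserves short exact sequences of $i$-good modules.
\\[.2em]
(ii) $JX$ is always $i$-good. If $\phi\neq0$, then $JJX=0$.
\\[.2em]
(iii) If $\phi=0$ and $X$ is $i$-good, then $X\to JX$ is injective and
$\ch JX=D_i\ch X$. If $X$ is a $\p$-module, then $JX=X$.
\\[.2em]
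(iv) If $0\leq\phi+h(\gamma)<1$, then $J(X[\gamma])\cong(JX)[s\gamma]$.
\end{lem}
{\it Proof.} (i) In an $i$-good module each string has $c\geq-1$, so
(\ref{string}) gives
$\dim JX=\sum_\mu(\lfloor h(\mu)\rfloor+1)\dim X_\mu$. This is additive
in $X$, and $J$ is right exact.

(ii) All strings of $JX$ have center $-\phi>-1$. If $\phi\neq0$, this
center has integer part $-1$, and $L_{-1}=0$.

(iii) Here each $c\geq0$. The string embeds in $V\otimes L_c$ through the
top vector of $L_c$, and $D_i(e^{c\al/2}\ch V)=\ch L_c\,\ch V$. In a
$\p$-module, each $c=0$.

(iv) The two modules to which the untwisted $J$ is applied differ by the
shift $\gamma-h(\gamma)\al/2$. This is a character of $\p$, so it
commutes with $J$. The final shifts differ by a further
$-h(\gamma)\al/2$. \QED

\begin{lem}
If $\zeta$ has positive level and $h(\zeta)\geq0$, then
$JM(\zeta)\cong M(s\zeta)$.
\end{lem}
{\it Proof.} For modules $X,Y$ with the same $\phi$, we have naturally:
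\begin{equation}\label{adj}
\Hom(JX,Y^*)\cong\Hom(X,(JY)^*)\,,
\end{equation}
since the universal property identifies each side with the
$\p$-invariant pairings between $J(X[\kappa])$ and $J(Y[\kappa])$.

Call a module {\it bounded} if $q\leq q(\zeta)$ on its weights. Duals of
bounded modules are bounded. Also $J$ preserves boundedness: each weight
of $JX$ lies on a segment $[s\mu,\mu]$ with $\mu$ a weight of $X$, and
$q$ is convex on this segment.

Let $b:=h(\zeta)$ and $\nu:=-s\zeta$, so that $h(\nu)=b$. Take a bounded
module $Y$ with weights in $\nu+Q$. Its weights on the line $\nu+\RR\al$
satisfy $-b\leq h\leq b$. Hence a string containing the weight $\nu$ has
top weight $\nu$ and center $\geq0$. By (\ref{string}), each such string
contributes one dimension to the weight $s\nu=-\zeta$ of $JY$, and the
other strings contribute nothing. So $y\mapsto f^{\lfloor b\rfloor}y$ is
a natural isomorphism $Y_\nu\to(JY)_{-\zeta}$. Now (\ref{adj}) and
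(\ref{univ}) give:
$$
\Hom(JM(\zeta),Y^*)\cong\big((JY)_{-\zeta}\big)^*\cong(Y_\nu)^*
\cong\Hom(M(s\zeta),Y^*)\,.
$$
Thus $JM(\zeta)$ and $M(s\zeta)$ represent the same functor on the
category of bounded modules with weights in $s\zeta+Q$, to which both
belong. \QED

\subsection{Proof of Theorem 2}

Let $K(\eta)\subset M(\eta)$ be the submodule generated by the weight
spaces $M(\eta)_\mu$ with $\mu\neq\eta$ and $q(\mu)=q(\eta)$. For
$0<x\leq1$, put:
$$
M_x(\eta):=M(x\eta)[(1-x)\eta]\,,
$$
the quotient of $U(\nhat)v_\eta$ determined by $S(x\eta)$. A non-zero
$\beta\in S(x\eta)$ has $q(\beta)>0$ and $(\eta|\beta)<0$. Hence
$S(x\eta)$ equals $\{0\}$ for small $x$ and grows by finitely many jumps,
each $\beta$ entering when $q(x\eta+\beta)=q(x\eta)$. So for $x<1$ close
to $1$ we have an exact sequence:
\begin{equation}\label{jump}
0\to K(\eta)\to M(\eta)\to M_x(\eta)\to0\,.
\end{equation}
Applying this at each jump, we see that $M(\eta)$ has a finite filtration
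with quotients of the form:
\begin{equation}\label{layers}
\CC_\eta\qquad\text{and}\qquad K(x\eta)[(1-x)\eta],\quad 0<x\leq1\,.
\end{equation}

Call $\eta$ {\it generic} if the numbers $(\eta|\beta)/q(\beta)$, for
$\beta\in Q\setminus\ZZ\delta$, are all distinct. The vectors
$\beta/q(\beta)$ are distinct, so this excludes only countably many
hyperplanes. Genericity is preserved by $\What$ and by positive scalars.
It implies that at most one $\mu\neq\eta$ in $\eta+Q$ has
$q(\mu)=q(\eta)$.

Let $l(\eta)$ be the number of positive real roots $\gamma$ with
$(\eta|\gamma)\leq0$. It is finite at positive level, it is unchanged by
positive scalars, and $l(s_i\zeta)=l(\zeta)+1$ when
$\langle\zeta,\al_i^\vee\rangle>0$. We prove the following two statements
together, by induction on $l(\eta)$:
\begin{itemize}
\item[(A)] If $\eta$ is generic, then $K(\eta)$ is zero or is isomorphic
to some $M(\mu)$ with $l(\mu)<l(\eta)$.
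\item[(B)] $M(\eta)$ is good.
\end{itemize}

\noindent{\it Step 1: Proof of} (A). If $\eta$ is dominant, then
$K(\eta)=0$. Otherwise choose $i$ such that $\eta=s\zeta$ with
$b:=h(\zeta)>0$. Then $l(\zeta)=l(\eta)-1$, and $M(\eta)\cong JM(\zeta)$
by Lemma 5.

Suppose $b\in\ZZ$. By induction $M(\zeta)$ is good, so it embeds in
$M(\eta)$ by Lemma 4(iii). The image is generated by
$M(\eta)_\zeta=\CC e^bv_\eta$. By genericity, $\zeta=\eta+b\al$ is the
only weight entering the definition of $K(\eta)$. Hence
$K(\eta)\cong M(\zeta)$.

Suppose $b\notin\ZZ$. Take $x<1$ so close to $1$ that
$\lfloor xb\rfloor=\lfloor b\rfloor$ and that (\ref{jump}) holds for both
$\zeta$ and $\eta$. By induction $M(\zeta)$ and $M(x\zeta)$ are good, so
all three terms of the sequence for $\zeta$ are $i$-good. Applying $J$,
and using Lemma 4(i),(iv) and Lemma 5, we get an exact sequence:
$$
0\to JK(\zeta)\to M(\eta)\to M_x(\eta)\to0\,.
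$$
A surjection $M(\eta)\to M_x(\eta)$ is unique up to a scalar, so
$K(\eta)\cong JK(\zeta)$. If $K(\zeta)=0$ we are done. Otherwise
$K(\zeta)\cong M(\mu)$ with $l(\mu)<l(\zeta)$ by induction, and
$h(\mu)\notin\ZZ$. If $h(\mu)>0$, then $K(\eta)\cong M(s\mu)$, and
$l(s\mu)=l(\mu)+1<l(\eta)$. If $h(\mu)<0$, then
$K(\eta)\cong JJM(s\mu)=0$ by Lemma 4(ii).
\medskip

\noindent{\it Step 2: Proof of} (B) {\it for generic $\eta$.} Fix any
$i$. If $h(\eta)\leq0$, then $M(\eta)\cong JM(s\eta)$ is $i$-good by
Lemma 4(ii). If $h(\eta)>0$, we use the filtration (\ref{layers}). Each
$K(x\eta)$ is good by Step 1 and induction, and the shift by $(1-x)\eta$
does not lower the centers of $i$-strings. Also $\CC_\eta$ is $i$-good.
Hence so is $M(\eta)$.
\medskip

\noindent{\it Step 3: Proof of} (B) {\it for all $\eta$.} Choose a
strictly dominant weight $\ep$, close to $0$, such that $\eta-\ep$ is
generic. Subtracting $\ep$ preserves the inequalities defining $S(\eta)$
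and $l(\eta)$, and by local finiteness it admits no new solutions. Thus
$l(\eta-\ep)=l(\eta)$ and $M(\eta)=M(\eta-\ep)[\ep]$, which is good by
Step 2. \QED

\section{Demazure Modules}

\subsection{Proof of Theorem 3}

The character identity follows from Theorem 2, Lemma 4(iii) and Lemma 5.
The same results show that for integral $\zeta$ of positive level,
$M(\zeta)$ embeds in $J_iM(\zeta)$. The latter is $M(s_i\zeta)$ if
$\langle\zeta,\al_i^\vee\rangle\geq0$. Otherwise it is $M(\zeta)$, since
$M(\zeta)\cong J_iM(s_i\zeta)$ is already a $\p_i$-module.

Write $\eta=s_{i_n}\cdots s_{i_1}\Lam$, with $\Lam$ dominant and the word
reduced. Continue $i_1,\ldots,i_n$ to an infinite sequence in which every
index occurs infinitely often. Setting $X_0:=M(\Lam)=\CC_\Lam$ and
$X_k:=J_{i_k}X_{k-1}$, we obtain a chain:
$$
X_0\subset X_1\subset X_2\subset\cdots,\qquad X_n\cong M(\eta)\,.
$$
Let $X$ be its union. We claim that $X\cong\hat V(\Lam)$.

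Recall that in a finite-dimensional $\sltwo$-module, a weight vector
killed by $e$ is invariant if its weight is zero, and vanishes if its
weight is negative. By the first fact, a $\bhat$-map between
finite-dimensional $\p_i$-modules commutes with $f_i$. So the actions of
$\p_i$ on those $X_k$ with $i_k=i$ fit together into a locally finite
action on $X$.

Each defining relation of $\ghat$ takes place inside some $\p_i$, except
for the vanishing of $F:=(\ad f_i)^{1-a}f_j$, where $i\neq j$ and
$a=\langle\al_j,\al_i^\vee\rangle$. For the $i$-th $\sltwo$, the operator
$f_j$ is killed by $\ad e_i$ and has weight $-a$. Hence $F$ is killed by
$\ad e_i$ and has weight $a-2<0$. Split $X$ into finite-dimensional
$\sltwo$-modules. By the second fact, every component of $F$ between two
summands is zero, so $F=0$.

Thus $X$ is an integrable $\ghat$-module generated by the highest-weight
line $X_0$, and therefore $X\cong\hat V(\Lam)$. Its $\bhat$-submodule
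$X_n$ is generated by a vector of weight $\eta$, so it is $\hat V_\eta$.
\QED

\subsection{Proof of Theorem 1}

The invariant form identifies a minuscule coweight $\om^\vee$ with its
fundamental weight $\om$. There is a factorization $t_{-\om}=y\sig$, in
which $y\in W$ and the isometry $\sig$ permutes $\al_0,\ldots,\al_r$
\cite[Ch.~VI, \S2.3]{Bourbaki}. Permuting the generators $e_i$ in the
same way gives $\ch M(\sig\eta)=\sig\ch M(\eta)$.

Adding a multiple of $\delta$ to $\eta$ only shifts $M(\eta)$, so we may
now work modulo $\RR\delta$. For a dominant integral weight $\lam$ of
$\g$, write:
$$
\ch M(\Lam_0-\lam)=e^{\Lam_0}\chi_\lam\,.
$$
By Lemma 5, $M(\Lam_0-\lam)$ is a $\p_i$-module for $i=1,\ldots,r$, so
$\chi_\lam$ is $W$-invariant. Translations act trivially at level zero,
so $\chi_\lam$ is also $\sig$-invariant.

Take a reduced word $y=s_{j_1}\cdots s_{j_n}$. The reflections
$s_{j_1},s_{j_2},\ldots,s_{j_n}$, applied in turn, lead from
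$\Lam_0-\lam-\om$ to $\sig(\Lam_0-\lam)$. Just before the $k$-th step,
the value on $\al_{j_k}^\vee$ is
$-\langle\lam+\om,\,s_{j_1}\cdots s_{j_{k-1}}\al_{j_k}^\vee\rangle\leq0$.
Hence Theorem 3 applies to each step in reverse, and:
$$
e^{\Lam_0}\chi_{\lam+\om}
=D_{j_1}\cdots D_{j_n}\,\sig\big(e^{\Lam_0}\chi_\lam\big)
=\chi_\lam\cdot D_{j_1}\cdots D_{j_n}\,\sig\big(e^{\Lam_0}\big)
=e^{\Lam_0}\chi_\lam\,\chi_\om\,.
$$
In the middle we have moved an invariant factor past the operators, as in
\cite{FL}. The last equality uses the first one with $\lam=0$.

It remains to find $\chi_\om$. The highest-weight vector of
$\hat V(\sig\Lam_0)$ generates an irreducible $\g$-module killed by
$\g\otimes t\CC[t]$. This module contains the extremal line of weight
$y\sig\Lam_0=\Lam_0-\om$, so its lowest $\g$-weight is $-\om$. It is
therefore both $V(\om)^*$ and $\hat V_{\Lam_0-\om}$, and
$\chi_\om=\ch V(\om)^*$.

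By Theorem 3 and induction on $m$, the $\g$-character of
$\hat V_{\lam^\vee}(\Lam_0)$ is
$\chi_{\lam_1+\cdots+\lam_m}=\prod_j\ch V(\lam_j)^*$. A
finite-dimensional $\g$-module is determined by its character, so
Theorem 1 is proved. \QED

\subsection{Path crystals}

Magyar deduced Theorem 1 from an identity of paths
\cite[Thm.~3]{Magyar}. As a complement, not used above, we recover that
identity from Theorem 1. We keep his paths and his argument for the easy
inclusion, and replace the other inclusion by a count.

The notation is that of \cite[Sec.~1.2]{Magyar}. Thus $\B(\mu)$ is the
set of Lakshmibai-Seshadri paths of shape $\mu$, the symbol $\star$ is
concatenation, and $V(\lam_j^*)=V(\lam_j)^*$. The set
$\hat\B_{\lam^\vee}(\pi)$ is generated from $\pi$ by the lowering
operators along a reduced word for $t_{-\lam^\vee}$. Factor
$t_{-\lam_j}=y_j\sig_j$ as above, and put $\pi_0:=\Lam_0$ and
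$\pi_j:=\sig_j^{-1}(\pi_{j-1}\star\lam_j^*)$. Since
$\sig_j\Lam_0=\Lam_0+\lam_j^*$, each $\pi_j$ is an integral dominant path
of weight $\Lam_0$.

\begin{cor}
If $\lam^\vee$ in Theorem 1 lies in the coroot lattice, then:
$$
\hat\B_{\lam^\vee}(\pi_m)=
\Lam_0\star\B(\lam_1^*)\star\cdots\star\B(\lam_m^*)\pmod{\RR\delta}\,.
$$
\end{cor}
{\it Proof.} By \cite{Littelmann1},\cite{Littelmann2}, the set $\B(\mu)$
has $\dim V(\mu)$ elements, and the character of the left side is
obtained from $e^{\Lam_0}$ by applying the $D_i$ along the reduced word.
By Theorems 3 and 1 the two sides have the same size, so it suffices to
prove the inclusion $\subset$.

First, $\sig_j$ preserves each $\B(\lam_k^*)$. A path in this set is
given by a chain of Bruhat covers $s_\beta\tau\gtrdot\tau$ in
$W\lam_k^*$, each at a time $0<a<1$ with
$a\langle\tau,\beta^\vee\rangle\in\ZZ$. In the orbit of a minuscule
coweight, all covers have $\beta$ simple \cite{Stembridge}. Since
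$(\tau|\beta)=1$ while $\langle\tau,\beta^\vee\rangle\geq2$, the root
$\beta$ is short. So the simple root $\sig_j\beta$ is not $\al_0$, and
$\sig_j$ takes the chain to another such chain.

Next, lengths add in $t_{-\lam^\vee}=y_1\sig_1\cdots y_m\sig_m$. So the
left side arises from $\pi_m$ by applying, for $j=m,\ldots,1$, first
$\sig_j$ and then lowering operators of index $i\geq1$. Put
$C_j:=\pi_j\star\B(\lam_{j+1}^*)\star\cdots\star\B(\lam_m^*)$. Then
$\sig_jC_j\subset C_{j-1}$. Also $C_{j-1}$ is stable under these
operators, since each acts on a single factor of a concatenation
\cite{Littelmann2} and is undefined on $\pi_{j-1}$. Hence the left side
lies in $C_0$. \QED

\end{document}
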